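\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\def\M{\mathfrak M}
\def\N{\mathfrak N}
\def\tp{\mathrm{tp}}
\def\SU{\mathrm{SU}}
\def\acl{\mathrm{acl}}
\def\acleq{\mathrm{acl}^{\mathrm{eq}}}
\def\dcleq{\mathrm{dcl}^{\mathrm{eq}}}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{expl}[theorem]{Example}
\newtheorem*{assertion}{Assertion}

\def\pf{\par\noindent{\em Proof. }}

\title{Generalized amalgamation, randomness and imaginaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

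\begin{document}

\begin{abstract}
A theorem of Palac\'in states that a $2$-transitive finitely homogeneous supersimple structure of arity at most $n$ with $(n+1)$-complete amalgamation is random. We show that this is false as stated: the random graph, taken up to complementation, is a counterexample. We give a short proof of the correct statement, namely that such a structure is random if and only if it weakly eliminates imaginaries. Simplicity suffices in place of supersimplicity, and only the basic properties of forking are used.
\end{abstract}

\maketitle

\section{Introduction}

A countably infinite structure in a finite relational language is {\em finitely homogeneous} if each isomorphism between two of its finite substructures is induced by an automorphism. Its theory is then $\omega$-categorical and eliminates quantifiers. The least constrained examples are the {\em random} structures, in which compatible structures on the proper subsets of a finite set can always be glued together. The random graph is the prototype.

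Simple theories come with their own notion of gluing. The Independence Theorem amalgamates three independent types, and {\em $m$-complete amalgamation} is its analogue in higher dimension. It is natural to ask when this kind of amalgamation forces randomness. For binary languages, Koponen \cite{KopPrim}, building on work of Aranda L\'opez \cite{Aranda}, proved that every primitive finitely homogeneous simple structure is random. For arbitrary arity, the main theorem of Palac\'in \cite[Theorem 4.8]{Pal} is the following.

\begin{assertion}
Let $\M$ be $2$-transitive and finitely homogeneous, with all relations of arity at most $n$. If its theory is supersimple and has $(n+1)$-complete amalgamation, then $\M$ is random.
\end{assertion}

The assertion cannot be proved at full strength, because it is false already for $n=3$ (Example \ref{ExGraph}). Complete amalgamation only glues types that agree on all algebraic imaginaries, and $2$-transitivity does not prevent such imaginaries from carrying an obstruction. We prove instead that, under the hypotheses of the assertion, $\M$ is random {\em if and only if} it weakly eliminates imaginaries (Theorem \ref{ThmRandom}). Thus we obtain the conclusion for every structure for which it is true. Moreover, the theory need only be simple.

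The argument in \cite{Pal} goes through Goode's results on triviality \cite{Goode}, regular types, finiteness of $\SU$-rank, one-basedness, total triviality and canonical bases. Several of these steps have since been shortened or generalized, by Koponen \cite{KopTern,KopPre}, by Baldwin, Freitag and Mutchnik \cite{BFM}, and by Tong \cite{Tong}. Our proof quotes none of these results, and needs no ranks, regular types or canonical bases. It looks only at minimal dependent sets of single elements. Such a set has at most $n$ elements by amalgamation, it has at least three by $2$-transitivity, and it always gives rise to a larger one. So there are none. Every set of elements is therefore independent, and one more amalgamation gives randomness.

The two uses of amalgamation follow ideas from \cite[Proposition 3.3 and Theorem 4.8]{Pal}. The idea for enlarging a minimal dependent set is the one in Tong's proof that $k$-triviality implies triviality \cite[Theorem 2.18]{Tong}. Our version dispenses with his inductive verification, with the extraction of indiscernibles and with Kim's lemma. The structure in Example \ref{ExGraph} is one of the reducts of the random graph classified by Thomas \cite{Thomas}. A related structure built from the generic tournament appears in \cite[Section 7]{KopTern}, a paper which also stresses the role of definable equivalence relations. We know of no earlier record of the failure of the assertion.

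Section 2 fixes the definitions, Section 3 deals with dependent sets, and Section 4 contains the theorem and the counterexamples. For background on simple theories see \cite{Cas}. References to \cite{Pal} are to its arXiv version.

\section{Preliminaries on simplicity}

We work in a monster model of a simple $\omega$-categorical theory $T$ in a countable language. Elements, tuples and sets are real unless we say otherwise, and $\acl$ denotes algebraic closure in the home sort. The theory {\em weakly eliminates imaginaries} if $e\in\dcleq(\acl(e))$ for every imaginary $e$.

Of forking independence we use invariance, finite character, symmetry, transitivity, extension, local character, and the fact that $a\ind_A a$ holds exactly when $a\in\acl(A)$. A family is {\em independent over $A$} if each member is independent over $A$ from all the others together. We omit $A$ when it is empty. In particular, a set is called independent if the family of its elements is. Symmetry and transitivity give the following.
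\begin{enumerate}[({I}1)]
\item If $X$ and $Y$ are independent sets and $X\ind Y$, then $X\cup Y$ is independent.
\item If $X$ is independent and $D\subseteq X$, then $X\setminus D\ind D$, and $X\setminus D$ is independent over $D$.
\end{enumerate}

Identify $k$ with $\{0,\ldots,k-1\}$, and write $\mathcal P^-(k)$ for the set of its proper subsets. As in \cite{Pal}, we may use $\acleq$ in place of bounded closure. Indeed, we apply amalgamation only over finite sets in $\omega$-categorical theories, and we verify it only for supersimple theories.

\begin{defn}\label{DefAmalg}
Let $W$ be $\mathcal P^-(k)$ or $\mathcal P(k)$. An {\em independent system} over $A$ is a family $(p_s(x_s))_{s\in W}$ of complete types over $\acleq(A)$ such that:
\begin{enumerate}
\item $x_s\cap x_t=x_{s\cap t}$, and $p_s\subseteq p_t$ whenever $s\subseteq t$;
\item if $c_s$ realizes $p_s$, then its subtuples $(c_{\{i\}})_{i\in s}$ are independent over $A$, and $c_s$ enumerates $\acleq(A,(c_{\{i\}})_{i\in s})$, possibly with repetitions.
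\end{enumerate}
The theory has {\em $m$-complete amalgamation} if, for all $k\le m$, every independent system indexed by $\mathcal P^-(k)$ extends to one indexed by $\mathcal P(k)$.
\end{defn}

In \cite[Definition 2.2]{Pal} only $k=m$ is mentioned, but the cases $k<m$ are treated as consequences and are used. They have to be included, since the tetrahedron-free hypergraph amalgamates for every $k$ except $4$ \cite[Example 6.1]{GKK}. Our counterexamples amalgamate for every $k$, so they do not depend on this convention.

Amalgamation will be used only through the next lemma.

\begin{lemma}\label{LemAmalg}
Assume $k$-complete amalgamation, and let $D$ be finite. For $s\in\mathcal P^-(k)$ let $q_s((y_i)_{i\in s})$ be the type over $D$ of a tuple of elements $a^s=(a^s_i)_{i\in s}$ which is independent over $D$, with $q_r\subseteq q_s$ whenever $r\subseteq s$. Suppose that either
\begin{enumerate}[\upshape(i)]
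\item $\bigcup_s q_s$ is consistent, or
\item $\acleq(A)=\dcleq(A)$ for every finite set $A$.
\end{enumerate}
Then $\bigcup_s q_s$ has a realization which is independent over $D$.
\end{lemma}
\pf Put $C_s=\acleq(Da^s)$. For $r\subseteq s$ there are elementary maps $f_{rs}\colon C_r\to C_s$ which fix $C_\emptyset$, send $a^r_i$ to $a^s_i$, and satisfy $f_{st}\circ f_{rs}=f_{rt}$. In case (i), choose all the $a^s$ inside one realization of the union and take inclusions. In case (ii), an elementary map on $Da^r$ extends uniquely to $C_r$, so the conditions are automatic.

Take a variable for each pair $(r,e)$ with $e\in C_r$, and let $p_s$ be the type over $C_\emptyset$ of $(f_{rs}(e))_{r\subseteq s,\,e\in C_r}$. These types form an independent system over $D$. In a realization of its completion, the entries indexed by the pairs $(\{i\},a_i^{\{i\}})$ form the required tuple. \qed

\section{Triviality}

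\begin{defn}
A {\em circuit} is a set of elements which is not independent, although all its proper subsets are.
\end{defn}

By finite character, circuits are finite and every dependent set contains one. By (I1), no element of a circuit is algebraic over $\emptyset$.

\begin{lemma}\label{LemBound}
Suppose that $T$ eliminates quantifiers in a relational language of arity at most $n$, where $n\ge2$, and has $(n+1)$-complete amalgamation. Then every circuit has at most $n$ elements.
\end{lemma}
\pf Otherwise write a circuit as a disjoint union $C=\{a_0,\ldots,a_n\}\cup D$. By (I2), any $n$ of the $a_i$ are independent over $D$. An atomic formula involves at most $n$ variables, so the types $\tp((a_i)_{i\in s}/D)$ for $s\in\mathcal P^-(n+1)$ together determine $\tp(a_0\ldots a_n/D)$. By Lemma \ref{LemAmalg}(i), the whole tuple is therefore independent over $D$. As also $a_0\ind D$, we get $a_0\ind C\setminus\{a_0\}$. Hence $C$ is independent by (I1), a contradiction. \qed

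\begin{lemma}\label{LemDouble}
If there is a circuit with $k+1\ge3$ elements, then there is one with at least $2k$ elements.
\end{lemma}
\pf Let $B\cup\{a\}$ be a circuit with $|B|=k$. Then $a$ is independent from each proper subset of $B$, but not from $B$. Take realizations $(B_i)_{i<\omega_1}$ of $\tp(B/a)$ which are independent over $a$, and let $U$ be their union. By transitivity,
\begin{equation}\label{star}
B'\ind\ \bigcup_{j\ne i}B_j\qquad\text{for every proper subset $B'$ of $B_i$.}\tag{$*$}
\end{equation}
As $k\ge2$, this applies to singletons, so the $B_i$ are pairwise disjoint.

The set $U$ is dependent. Indeed, local character gives a countable $U_0\subseteq U$ with $a\ind_{U_0}U$, and some $B_i$ is disjoint from $U_0$. If $U$ were independent, we would have $B_i\ind U_0$ and hence $B_i\ind a$, which is false.

So $U$ contains a circuit $C$. If $C$ met some $B_i$ in a non-empty proper subset $B'$ of $B_i$, then $B'$ and $C\setminus B'$ would be independent sets, and $C$ would be independent by (\ref{star}) and (I1). Thus $C$ is a union of some of the $B_i$. At least two occur, because each $B_i$ is independent. \qed

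\begin{cor}\label{CorIndep}
Under the hypotheses of Lemma \ref{LemBound}, suppose that all pairs of distinct elements have the same type. Then every set of elements is independent. In particular, $\acl(A)=A$ for every set $A$, and $T$ has $\SU$-rank one.
\end{cor}
\pf No element is algebraic over $\emptyset$, since all have the same type. By extension some pair of distinct elements is independent, and so every such pair is. If there were circuits, then by Lemma \ref{LemBound} there would be a largest one, of size $k+1\ge3$. As $2k>k+1$, this contradicts Lemma \ref{LemDouble}. So every set is independent. The last sentence follows, because $a\ind A$ whenever $a\notin A$. \qed

\section{Finitely homogeneous structures}

\begin{defn}\label{DefRandom}
Let $\M$ be finitely homogeneous, and let $X$ be a finite set with at least two elements. An {\em amalgamation problem} on $X$ assigns to each proper subset of $X$ a structure on that subset which embeds in $\M$, compatibly with restriction. A {\em solution} is an injection $X\to\M$ which is an embedding on each proper subset. We call $\M$ {\em random} if every amalgamation problem has a solution, and {\em $2$-transitive} if all its pairs of distinct elements have the same type.
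\end{defn}

This is randomness in the form of \cite[Remark 4.2]{Pal}, with the variables standing for distinct elements. It is the form addressed by the proof given there, and Kruckman \cite{Kru} calls it basic disjoint amalgamation. In \cite[Definition 4.1]{Pal} the condition is phrased with free amalgams. This makes no difference when $|X|$ exceeds the arity, as it does in our counterexamples. For smaller $X$, insisting on the free amalgam would exclude even $(\mathbb N,\neq)$.

We first refute the assertion from the introduction.

\begin{expl}\label{ExGraph}
Let $(V,E)$ be the random graph, and let $\N=(V,R)$, where
\begin{equation}\label{defR}
R(x,y,z)\ \Longleftrightarrow\ \text{$x,y,z$ are distinct and }\big(E(x,y)\leftrightarrow E(x,z)\big).\tag{$**$}
\end{equation}

{\em The structure $\N$ is finitely homogeneous and $2$-transitive.} Call two unordered pairs {\em alike} if both are edges or both are non-edges. The relation $R$ says when two overlapping pairs are alike, and disjoint pairs $ab$ and $cd$ are alike exactly when $R(b,a,c)\leftrightarrow R(c,b,d)$. So an isomorphism between finite substructures of $\N$ either preserves $E$ or exchanges edges with non-edges. The random graph is homogeneous and isomorphic to its complement, so in both cases the map extends to an automorphism of $\N$. Two-element sets carry no relation, whence $2$-transitivity.

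{\em Its theory is supersimple and has $m$-complete amalgamation for all $m$.} Being alike is a $\emptyset$-definable equivalence relation with two classes. So the class $e$ of edges lies in $\acleq(\emptyset)$, and naming it recovers $E$. Naming an algebraic imaginary changes neither $\acleq$, nor forking, nor types over algebraically closed sets. Hence $\N$ has the same independent systems as the random graph, for which both properties are well known. (The random graph weakly eliminates imaginaries and has trivial algebraic closure. An independent system there is thus just a compatible family of graphs, on unions of disjoint sets over a common base, and the union of these graphs completes it.)

{\em It is not random.} Let $X=\{a,b,c,d\}$. Give the triples $abc$, $abd$ and $acd$ structures from $\N$ in which $R(a,b,c)$, $R(a,b,d)$ and $R(a,c,d)$, respectively, fail. Give $bcd$ any structure from $\N$. These choices are compatible, as pairs carry no relation. In a solution no two of $ab$, $ac$, $ad$ would be alike, which is impossible.
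\end{expl}

The faulty step in \cite{Pal} is the claim that the canonical base of a tuple over a model is definable from the canonical bases of its coordinates. In $\N$, each element outside the model has trivial canonical base. The canonical base of two distinct such elements, however, names $e$, and $e\notin\dcleq(\emptyset)$. That claim serves in \cite{Pal} to derive conditions (2) and (3) below. They turn out to be exactly what is missing.

In the theorem there is no loss in taking $n\ge2$, since $3$-complete amalgamation holds in all simple theories.

\begin{theorem}\label{ThmRandom}
Let $\M$ be a $2$-transitive finitely homogeneous structure whose relations have arity at most $n$, where $n\ge2$. Suppose that its theory is simple and has $(n+1)$-complete amalgamation. Then the theory has $\SU$-rank one, and the following are equivalent:
\begin{enumerate}[\upshape(1)]
\item $\M$ is random;
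\item the theory weakly eliminates imaginaries;
\item $\acleq(A)=\dcleq(A)$ for every finite set $A$.
\end{enumerate}
\end{theorem}
\pf By Corollary \ref{CorIndep} the rank is one, and every set of elements is independent and algebraically closed.

(2)$\Rightarrow$(3). If $e\in\acleq(A)$, then $\acl(e)\subseteq\acl(A)=A$, and so $e\in\dcleq(A)$.

(3)$\Rightarrow$(1). Consider an amalgamation problem on $X$, and put $k=\min(|X|,n+1)$. We may write $X$ as a disjoint union $k\cup X_0$. Embed $X_0$ in $\M$, with image $D$. For $s\in\mathcal P^-(k)$, homogeneity extends this to an embedding of $s\cup X_0$. Let $q_s$ be the type over $D$ of the image of $s$. These types are compatible by quantifier elimination, and their realizations are independent over $D$ by (I2).

Lemma \ref{LemAmalg}(ii) gives a common realization $(a_i)_{i<k}$ which is independent over $D$. We may take it in $\M$, by $\omega$-categoricity. The $a_i$ lie outside $D=\acl(D)$, so by independence they are distinct. We thus have an injection $X\to\M$ which is an embedding on each set $s\cup X_0$. If $X_0$ is empty, these are all the proper subsets of $X$. Otherwise $k=n+1$, and every tuple of length at most $n$ lies in one of them. In either case the injection is a solution.

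(1)$\Rightarrow$(2). This is a standard argument, going back to Hrushovski \cite{Hru}. Write an imaginary as $e=f(b)$, where $f$ is a $\emptyset$-definable function and $b$ is a finite tuple. The set $A=\acl(e)$ is contained in $b$. Suppose that $e\notin\dcleq(A)$, and choose $c\equiv_A b$ with $f(c)\neq e$. By extension we may take $c$ independent from $b$ over $Af(c)$. As $\acl(Af(c))=A$, this gives $b\cap c=A$. In the same way there is $b'\equiv_{Ae}b$ with $b\cap b'=A$.

Take three copies $x,y,z$ of $b$ which are disjoint over $A$. Give $xy$ and $yz$ the structure of $bb'$, and give $xz$ that of $bc$. Randomness lets us put embeddable structures on the remaining subsets of $xyz$, in order of increasing size (compare \cite[Lemma 3.5]{Kru}). In the end $xyz$ embeds in $\M$. By quantifier elimination we then have $f(x)=f(y)=f(z)\neq f(x)$, a contradiction. \qed

\medskip

One might hope to rescue the assertion merely by naming $\acleq(\emptyset)$. This does not work either.

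\begin{expl}\label{ExDigraph}
Let $(V,E)$ now be the Fra\"iss\'e limit of all finite irreflexive binary relations, and define $\N'=(V,R)$ by (\ref{defR}) again. Each point $a$ splits $V\setminus\{a\}$ into two classes, which we regard as imaginaries attached to $a$. For $A\subseteq V$, let $\hat A$ consist of the points of $A$ and their attached classes. The structure on $\hat A$ records the attachment and, for each ordered pair $(a,b)$ of distinct points, which class of $a$ contains $b$.

By the genericity of $E$, a new point and its two classes can be added to a finite $\hat A$ with these choices prescribed arbitrarily. By back and forth, isomorphisms between finite sets of the form $\hat A$ extend to automorphisms. Any isomorphism between finite substructures of $\N'$ lifts to such a map, so $\N'$ is finitely homogeneous and $2$-transitive. As a reduct of $(V,E)$, it has $\SU$-rank one and trivial algebraic closure. So independence is disjointness over the base.

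Compatible structures on sets of the form $\hat A$ can always be glued, by making the missing choices arbitrarily. Hence the proof of (1)$\Rightarrow$(2) applies in the two sorts of points and classes, with $b$ enumerating some $\hat B$. It shows that every algebraically closed set of imaginaries has the form $\dcleq(\hat A)$. In particular $\acleq(\emptyset)=\dcleq(\emptyset)$. Moreover, an independent system is just a compatible family of structures on sets $\hat A$, so $m$-complete amalgamation holds for all $m$. Nevertheless, the four-point problem of Example \ref{ExGraph} has no solution in $\N'$, since $a$ has only two classes.
\end{expl}

\begin{remark}
The assertion can also be repaired by strengthening the notion of amalgamation. Suppose that we require the conclusion of Lemma \ref{LemAmalg} for all $k\le n+1$, without assuming (i) or (ii). That is, we amalgamate types of real elements with no reference to algebraic closures. Then Section 3 and the proof of (3)$\Rightarrow$(1) apply unchanged. So every $2$-transitive finitely homogeneous simple structure of arity at most $n$ with this stronger property is random.
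\end{remark}

\end{document}
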